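\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[alphabetic,initials]{amsrefs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the non-removability of Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ntalampekos, one Sierpi\'nski carpet in the sphere can be carried onto any other by a homeomorphism of the sphere that is conformal off the first carpet and sends finitely many peripheral circles to prescribed ones. We give a short proof by a back-and-forth argument on the peripheral disks. It uses neither Moore's decomposition theorem nor subdivisions of carpets.
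\end{abstract}
\maketitle

\section{Introduction}

In \cite{Nta:gasket} Ntalampekos showed that the Sierpi\'nski gasket is non-removable for conformal maps, and he conjectured that this is true of every Sierpi\'nski carpet, whatever its geometry. He confirmed the conjecture in \cite{Nta:carpets}:

\begin{theorem}\label{theorem:nonremovable}
No Sierpi\'nski carpet in $\widehat\C$ is conformally removable.
\end{theorem}

He deduced this from a more precise result, Theorem \ref{theorem:homeo} below. The purpose of this note is to give a simpler proof of that result. Let us first fix the terminology.

\begin{definition}
A compact set $K\subset\widehat\C$ is \textit{conformally removable} if M\"obius transformations are the only homeomorphisms of $\widehat\C$ that are conformal in $\widehat\C\setminus K$.
\end{definition}

By a \textit{disk} we mean the closure of a Jordan region in $\widehat\C$. A homeomorphism between disks is called \textit{conformal} if it is conformal in the interior. Such a map exists between any two disks, by the theorems of Riemann and Carath\'eodory \cite[Chapter 2]{Pommerenke}. A family of sets is \textit{null} if for each $\varepsilon>0$ only finitely many of its members have spherical diameter larger than $\varepsilon$.

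A \textit{Sierpi\'nski carpet} is a homeomorphic copy $S\subset\widehat\C$ of the standard middle-ninth carpet. We need only the following property of such a set:
\begin{itemize}
\item[(P)] $S$ has empty interior, and $\widehat\C\setminus S$ is the union of the interiors of an infinite null family of pairwise disjoint disks.
\end{itemize}
These closed disks are the \textit{peripheral disks} of $S$, and their boundaries are its \textit{peripheral circles}. That carpets satisfy (P) is the easy half of Whyburn's characterization \cite{Whyburn}; the reason is recalled in Remark \ref{remark:easy}. The converse is not used, and in fact follows from our proof. Here is the main theorem of \cite{Nta:carpets}, in a form that also prescribes the map on the selected disks.

\begin{theorem}\label{theorem:homeo}
Let $S,S'\subset\widehat\C$ be Sierpi\'nski carpets and let $N\geq0$. Let $Q_1,\dots,Q_N$ be distinct peripheral disks of $S$, let $Q_1',\dots,Q_N'$ be distinct peripheral disks of $S'$, and let $c_i\colon Q_i\to Q_i'$ be conformal. Then the maps $c_i$ have a common extension to a homeomorphism $f$ of $\widehat\C$ that is conformal in $\widehat\C\setminus S$ and satisfies $f(S)=S'$.
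\end{theorem}

To obtain Theorem \ref{theorem:nonremovable}, take $S'=S$, let $c_1$ be the identity, and let $Q_2'\neq Q_2$. Then $f$ is the identity on an open set but not everywhere, so it is not M\"obius.

The proof in \cite{Nta:carpets} follows Whyburn. It collapses the small peripheral disks by Moore's theorem, draws fine cell decompositions of the quotient spheres that avoid the collapsed points, lifts them to subdivisions of $S$ and $S'$ into smaller carpets, and repeats this in every piece. Cannon \cite{Cannon} and Ntalampekos and Wu \cite{NtaWu} use this scheme in higher dimensions. Another approach to Theorem \ref{theorem:nonremovable}, through extremal length and announced results on circle domains, appears in \cite[Theorem 1.9]{Nta:CNED}; it does not give Theorem \ref{theorem:homeo}.

We take no quotients and make no subdivisions. Instead, we repeatedly modify one homeomorphism of $\widehat\C$ near finitely many peripheral disks, in one of two ways: we match these disks with disks of the other carpet, or we shrink their images. Shrinking on the side of $S$ is what permits the next matching on the side of $S'$, and vice versa. Apart from (P) and the conformal maps above, we rely only on basic plane topology, chiefly the Schoenflies theorem.

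The ingredients are classical. The radial shrinking in Lemma \ref{lemma:shrink} is due to Bing \cite{Bing} and Bean \cite{Bean}; see also \cite[Section 8]{Daverman}. The back-and-forth scheme is the one used to match countable dense sets, as in Bennett \cite{Bennett}. Closest in method is the work of Banakh and Repov\v s \cite{BanakhRepovs}. They combine shrinking with back-and-forth arguments in decomposition spaces to extend Whyburn's theorem to manifolds, with no prescription of the map on the complementary balls. Our contribution is to interleave the two operations on the sphere itself, as in Lemma \ref{lemma:step}, so that convergence reduces to summing a geometric series.

\section{Proof of Theorem \ref{theorem:homeo}}

Unless stated otherwise, distances are spherical, and $d(f,g)$ is the uniform distance between maps $f$ and $g$. All homeomorphisms of $\widehat\C$ are understood to preserve orientation. A homeomorphism is \textit{supported in} $V$ if it is the identity outside $V$.

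\begin{definition}
A \textit{matching} from $S$ to $S'$ is a homeomorphism $f$ of $\widehat\C$ together with a finite collection of peripheral disks of $S$, each of which is mapped by $f$ conformally onto a peripheral disk of $S'$. These disks and their images are called \textit{matched}, and all other peripheral disks are \textit{free}. We set
\[
a(f)=\sup_D\,\diam D\qquad\text{and}\qquad b(f)=\sup_D\,\diam f(D),
\]
where $D$ ranges over the free disks of $S$. A matching $g$ \textit{refines} $f$ if every disk of $S$ that is matched for $f$ is also matched for $g$, and $g=f$ on it.
\end{definition}

The numbers $a(f)$ and $b(f)$ are positive. The inverse $f^{-1}$ is a matching from $S'$ to $S$, so $a(f^{-1})$ and $b(f^{-1})$ refer to the free disks of $S'$. If $g$ refines $f$, then $g^{-1}$ refines $f^{-1}$, and
\begin{equation}\label{eq:refine}
a(g)\leq a(f),\qquad b(g)\leq b(f)+2d(g,f).
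\end{equation}

We need two lemmas. The first is a standard fact, whose proof is included in Section \ref{section:extension}. The second is the inductive step, and is proved in Section \ref{section:step}.

\begin{lemma}\label{lemma:extension}
Let $V\subset\widehat\C$ be open and connected, and let $D,D'\subset V$ be disks. Every orientation-preserving homeomorphism $c\colon D\to D'$ extends to a homeomorphism of $\widehat\C$ supported in $V$.
\end{lemma}

\begin{lemma}\label{lemma:step}
For each $\varepsilon>0$, every matching $f$ has a refinement $g$ such that
\[
a(g)\leq b(f^{-1}),\qquad b(g)\leq\varepsilon,\qquad d(g^{-1},f^{-1})\leq 4a(f),\qquad d(g,f)\leq 12b(f).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:homeo}]
Suppose that a homeomorphism $h$ of $\widehat\C$ extends $c_1,\dots,c_{k-1}$. The connected open set $V=\widehat\C\setminus\bigcup_{i<k}Q_i'$ contains $h(Q_k)$ and $Q_k'$. By Lemma \ref{lemma:extension}, applied to $c_k\circ h^{-1}$, we can correct $h$ so that it extends $c_k$ as well. Starting from the identity, we thus obtain a matching $f_0$ that extends $c_1,\dots,c_N$, with $Q_1,\dots,Q_N$ matched.

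For $n\geq1$ we apply Lemma \ref{lemma:step} with $\varepsilon=2^{-n}$. If $n$ is odd, we apply it to $f_{n-1}$ and call the result $f_n$. If $n$ is even, we apply it to $f_{n-1}^{-1}$ and call the result $f_n^{-1}$. In both cases $f_n$ refines $f_{n-1}$.

For odd $n$, the lemma and \eqref{eq:refine} give, one after the other,
\begin{align*}
a(f_{n+2}^{-1})&\leq a(f_{n+1}^{-1})\leq b(f_n)\leq 2^{-n},\\
d(f_{n+3},f_{n+2})&\leq 4a(f_{n+2}^{-1})\leq 4\cdot2^{-n},\\
b(f_{n+3})&\leq b(f_{n+2})+2d(f_{n+3},f_{n+2})\leq 9\cdot 2^{-n},\\
d(f_{n+4},f_{n+3})&\leq 12b(f_{n+3})\leq 108\cdot 2^{-n}.
\end{align*}
By the second and fourth lines, the sequence $\{f_n\}$ converges uniformly. By the first line, every peripheral disk of $S'$ is eventually matched. For even $n\geq 2$ the same four lines hold with every map replaced by its inverse. Hence $\{f_n^{-1}\}$ converges uniformly, and every peripheral disk of $S$ is eventually matched.

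The two limits are inverse to each other, so $f=\lim f_n$ is a homeomorphism. The maps $f_n$ no longer change on a disk once it is matched. Therefore $f$ extends $c_1,\dots,c_N$ and maps each peripheral disk of $S$ conformally onto a peripheral disk of $S'$, and every peripheral disk of $S'$ is such an image. Thus $f$ maps $\widehat\C\setminus S$ conformally onto $\widehat\C\setminus S'$, and $f(S)=S'$.
\end{proof}

\section{Proof of Lemma \ref{lemma:step}}\label{section:step}

We first show that one disk can be made small without making any other disk large. Write $B_r=\{z\in\C:|z|\leq r\}$. We use the Schoenflies theorem in the form that every disk is the image of $B_1$ under a homeomorphism of $\widehat\C$; see \cite[Chapter 2]{Pommerenke}.

\begin{lemma}[Bing, Bean]\label{lemma:shrink}
Let $\mathcal E$ be a null family of pairwise disjoint disks, let $V$ be an open neighborhood of a disk $D\in\mathcal E$, and let $\varepsilon>0$. There is a homeomorphism $h$ of $\widehat\C$, supported in $V$, such that $\diam h(D)\leq\varepsilon$ and each $E\in\mathcal E$ satisfies $h(E)=E$ or $\diam h(E)\leq\varepsilon$.
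\end{lemma}

\begin{proof}
Homeomorphisms of $\widehat\C$ are uniformly continuous, so we may assume that $D=B_1$, and it suffices to make Euclidean diameters small. Let $\omega(r)$ be the supremum of the Euclidean diameters of the disks $E\in\mathcal E\setminus\{D\}$ that meet $B_r$ (or $0$ if there are none). Since $\mathcal E$ is null and each such disk has positive distance from $B_1$, we have $\omega(r)\to0$ as $r\downarrow1$.

Fix an integer $n\geq1$, and choose $r_{n+1}\in(1,1+1/n)$ with $B_{r_{n+1}}\subset V$. For $k=n,\dots,1$ in turn, choose $r_k\in(1,r_{k+1})$ so close to $1$ that $\omega(r_k)<r_{k+1}-r_k$. Put $r_0=0$. Let $\rho$ be an increasing homeomorphism of $[0,\infty)$ with
\[
\rho(r_k)=kr_n/n\quad\text{for }0\leq k\leq n,\qquad \rho(t)=t\quad\text{for }t\geq r_n.
\]
On each interval $[r_k,r_{k+1}]$, $0\leq k\leq n$, it increases by at most $2/n$. The map $h(te^{i\theta})=\rho(t)e^{i\theta}$ is supported in $B_{r_n}$, and $h(D)\subset B_{2/n}$.

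Suppose that $E\neq D$ meets $B_{r_n}$, and let $k\geq1$ be the least index such that $E$ meets $B_{r_k}$. Then $E$ has Euclidean diameter less than $r_{k+1}-r_k<1/n$, and it lies in $\{r_{k-1}<|z|<r_{k+1}\}$. The map $z\mapsto z/|z|$ is $1$-Lipschitz outside $B_1$, so for $z,w\in E$ we have
\[
|h(z)-h(w)|\leq\bigl|\rho(|z|)-\rho(|w|)\bigr|+\rho(|w|)\left|\frac z{|z|}-\frac w{|w|}\right|\leq\frac4n+\frac2n.
\]
It remains to take $n$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:step}]
We modify $f$ twice, both times in the following way. Given distinct free disks $D_1,\dots,D_m$ of $S$, choose pairwise disjoint connected open neighborhoods $U_i\supset D_i$ that miss the matched disks of $S$. Take them so thin that $\diam U_i\leq2a(f)$ and that $V_i\coloneqq f(U_i)$ satisfies $\diam V_i\leq2b(f)$. If $h_i$ is any homeomorphism supported in $V_i$, then $\widetilde f=h_m\circ\dots\circ h_1\circ f$ maps each $U_i$ onto $V_i$ and agrees with $f$ elsewhere. Hence $\widetilde f$ refines $f$, and
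\begin{equation}\label{eq:move}
d(\widetilde f^{-1},f^{-1})\leq2a(f),\qquad d(\widetilde f,f)\leq2b(f).
\end{equation}

\smallskip
\textit{Matching.} Let $D_1,\dots,D_m$ be the finitely many free disks of $S$ with diameter larger than $b(f^{-1})$. We claim that each $V_i$ contains a peripheral disk $D_i'$ of $S'$.

The set $f(D_i)$ misses the matched disks of $S'$. It is not contained in a free one either, because $\diam D_i>b(f^{-1})$. Being connected, it therefore contains a point $p\in S'$. At most one peripheral disk of $S'$ contains $p$, and then $p$ is on its boundary. Since $S'$ has empty interior, $p$ is thus a limit of points $p_k$ lying in peripheral disks $E_k$ of $S'$ with $p\notin E_k$. No disk occurs infinitely often among the $E_k$, so $\diam E_k\to0$. Hence $E_k\subset V_i$ for large $k$, which proves the claim.

Choose a conformal map $\varphi_i\colon D_i\to D_i'$. By Lemma \ref{lemma:extension}, the map $\varphi_i\circ f^{-1}\colon f(D_i)\to D_i'$ extends to a homeomorphism $h_i$ supported in $V_i$. The resulting map $\widetilde f$ equals $\varphi_i$ on $D_i$, and we add $D_1,\dots,D_m$ to its matched disks. Then $a(\widetilde f)\leq b(f^{-1})$. By \eqref{eq:refine} and \eqref{eq:move}, we also have $a(\widetilde f)\leq a(f)$ and $b(\widetilde f)\leq5b(f)$.

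\smallskip
\textit{Shrinking.} Now we modify $\widetilde f$, with new choices of $D_i,U_i,V_i,h_i$. Let $D_1,\dots,D_m$ be the free disks of $S$ whose images under $\widetilde f$ have diameter larger than $\varepsilon$; there are finitely many, by uniform continuity. For $i=1,\dots,m$ in turn, we obtain $h_i$ from Lemma \ref{lemma:shrink}, applied to the images of the peripheral disks of $S$ under $h_{i-1}\circ\dots\circ h_1\circ\widetilde f$, to the member $\widetilde f(D_i)$ of this family, and to its neighborhood $V_i$. The map $h_i$ brings the diameter of the image of $D_i$ down to at most $\varepsilon$, and the images that had diameter at most $\varepsilon$ still do. So $g=h_m\circ\dots\circ h_1\circ\widetilde f$ satisfies $b(g)\leq\varepsilon$ and $a(g)=a(\widetilde f)\leq b(f^{-1})$. Applying \eqref{eq:move} to both modifications, we get
\[
d(g^{-1},f^{-1})\leq2a(f)+2a(\widetilde f)\leq4a(f),\qquad d(g,f)\leq2b(f)+2b(\widetilde f)\leq12b(f).\qedhere
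\]
\end{proof}

\section{Proof of Lemma \ref{lemma:extension}}\label{section:extension}

We use a standard consequence of the Schoenflies theorem: the closed region between two disjoint Jordan curves is homeomorphic to $(\R/\Z)\times[0,1]$.

\begin{proof}[Proof of Lemma \ref{lemma:extension}]
Let $G$ be the group of homeomorphisms supported in $V$. Its orbits in $V$ are open, so it acts transitively on $V$. In coordinates where $D=B_1$, radial maps in $G$ compress $D$ into arbitrarily small neighborhoods of $0$. Hence, if we fix a round disk $B\subset V$, some element of $G$ takes $D$ into $\inter B$. The same is true of $D'$. After composing $c$ on both sides with elements of $G$, we may assume that $D,D'\subset\inter B$.

Identify each of $B\setminus\inter D$ and $B\setminus\inter D'$ with $(\R/\Z)\times[0,1]$, respecting orientation, so that $\partial B$ corresponds to $(\R/\Z)\times\{1\}$. Then $c|_{\partial D}$ and the identity of $\partial B$ become orientation-preserving homeomorphisms of $\R/\Z$. Let $u_0,u_1\colon\R\to\R$ be their respective lifts, which are increasing. The map
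\[
(x,t)\mapsto\bigl((1-t)u_0(x)+tu_1(x),\,t\bigr)
\]
defines a homeomorphism between the two annuli. Together with $c$ on $D$ and the identity outside $B$, it gives the required extension.
\end{proof}

\begin{remark}\label{remark:easy}
For completeness, here is the usual argument for (P). Let $T$ be the standard carpet, for which (P) is clear, and let $\theta\colon T\to S$ be a homeomorphism. If $Q$ is a peripheral disk of $T$, then $T\setminus\partial Q$ is connected, so $\theta(\partial Q)$ bounds a disk $D_Q$ whose interior is a component of $\widehat\C\setminus S$. These disks are pairwise disjoint. They form a null family, because their boundaries do, and $D_Q$ lies in any round disk that contains $\partial D_Q$ but not all of $S$. Extending $\theta$ by homeomorphisms $Q\to D_Q$ therefore gives a continuous injection of $\widehat\C$ into itself. It is onto by invariance of domain, so (P) passes from $T$ to $S$.
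\end{remark}

\end{document}
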